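\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\av}{\alpha_{van}}
\newcommand{\bL}{\overline{L}}
\newcommand{\bLam}{\overline{\Lambda}}

\begin{document}

\title{Vanishing Brauer Classes by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a cubic fourfold with a plane acquires one more algebraic class, a Brauer class of order two on its $K3$ double plane vanishes. Galluzzi and van Geemen found the type of this class, its relation to the Clifford class and the Picard lattice of the special double plane by computing with explicit lattice embeddings. We give a short proof of their theorem which needs no such embeddings. It uses the orthogonal projection of the new algebraic class and one quadratic form.
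\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a smooth complex cubic fourfold containing a plane $P$, and $H$ is the square of its hyperplane class. The pair $(X,P)$ determines a $K3$ double plane $S$ and a Brauer class $\alpha_X\in\Br(S)_2$, the Clifford class. For a general pair, the lattice $N^2(X)$ of codimension two cycles is $K=\ZZ H\oplus\ZZ P$, and $S$ has Picard rank one. If $N^2$ jumps to rank three in a specialization, then exactly one non-zero class $\av\in\Br(S)_2$ becomes trivial.

The rank three lattices that occur are the lattices $M_{\tau,n}$, $0\leq\tau\leq4$, of Yang and Yu (\cite[Corollary 8.14]{YY23}). For each of them, Galluzzi and van Geemen computed the Picard lattice of the special double plane and described $\av$ and its relation to $\alpha_X$ in terms of the branch curve (\cite[Theorem 4.3.1]{GvG23}). Their result, which is Theorem \ref{main} below, has since been applied to the birational geometry of cubic fourfolds (\cite{GvG26}, \cite{Si26}).

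The only earlier proof we know is the original one. It fixes models of $H^4(X,\ZZ)$ and $H^2(S,\ZZ)$, embeds $M_{\tau,n}$, and writes down a B-field and an isometry of transcendental lattices. Uniqueness theorems for lattice embeddings justify these choices. A saturation is then computed in coordinates for each of the five values of $\tau$.

We too follow the new algebraic class from the cubic to the double plane, but we do so in the quotient $H^4(X,\ZZ)/K$ instead of the sublattice $K^\perp$. This quotient contains $H^2(S,\ZZ)/\Pic(S)$ with index two, and the image $\bar m$ of the new class is already primitive in it. So the new divisor class is $\bar m$ or $2\bar m$, according to the parity of $\tau$, and the theorem is read off from two values of a quadratic form. No model of a cohomology lattice and no uniqueness theorem is needed. We rely on two older results which are also the starting point of \cite{GvG23}: the description of $\Br(S)_2$ for a general double plane and Voisin's Hodge isometry. They are recalled as Propositions \ref{types} and \ref{voisin}, and neither involves the lattices $M_{\tau,n}$.

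Several ingredients have antecedents. Passing to dual lattices is standard (\cite{Ni80}). The parity of the intersection number with the quadric $H-P$ comes from Hassett's rationality criterion (\cite{Has99}). The discriminants of $N^2(X)$ and $\Pic(S)$ were compared, and related to the non-triviality of the Clifford class, in \cite[Propositions 1, 2]{ABBV14}; see also \cite{Gal17}. That the new divisor class represents $\av$ was observed in \cite[Proposition 2.1.2]{GvG23}, and we reprove it where it is used.

\section{Brauer classes on double planes}

\subsection{Projections and dual lattices}\label{dual}
Let $A$ be a primitive non-degenerate sublattice of a unimodular lattice $\Gamma$. We write $x\mapsto\bar x$ for the orthogonal projection to $A^\perp\otimes\QQ$. Its kernel on $\Gamma$ is $A$. Since every linear form on $A^\perp$ extends to $\Gamma$, its image is the whole dual lattice:
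$$
\Gamma/A\,\cong\,\overline{\Gamma}\,=\,(A^\perp)^*~.
$$

\subsection{The form $q$ and theta characteristics}
Let $S$ be a $K3$ double plane with branch curve $C$ and with $\Pic(S)=\ZZ h$, $h^2=2$. Put
$$
\Lambda:=H^2(S,\ZZ),\qquad T:=h^\perp\subset\Lambda,\qquad V:=T\otimes\QQ~.
$$
By \S\ref{dual} we have $\Lambda/\ZZ h\cong\bLam=T^*\subset V$, and therefore (\cite[\S2.1]{vG05})
$$
\Br(S)_2\,=\,\Hom(T,\ZZ/2\ZZ)\,=\,\bLam/2\bLam~.
$$
We denote the Brauer class of $w\in\bLam$ by $[w]$. Define a quadratic form on $V$ by $q(v):=-2v^2$. It takes integer values on $\bLam$, because $\bar y=y-\frac12(hy)h$ gives
\begin{equation}\label{qS}
q(\bar y)\,=\,(hy)^2-2y^2\qquad(y\in\Lambda)~.
\end{equation}
The group $\Br(S)_2$ is isomorphic to $(\Pic(C)/\ZZ K_C)_2$, which consists of the two-torsion points of the Jacobian $J(C)$ and the theta characteristics of $C$.

\begin{proposition}[{\cite[\S9]{vG05}, \cite{IOOV17}}]\label{types}
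Under this isomorphism, $[w]$ corresponds to
\begin{enumerate}
\item a two-torsion point of $J(C)$ if $q(w)$ is even,
\item an even theta characteristic if $q(w)\equiv1\pmod 8$,
\item an odd theta characteristic if $q(w)\equiv5\pmod 8$.
\end{enumerate}
\end{proposition}

To compare with the wording of \cite{vG05}, write $T=\ZZ v\oplus\Lambda'$, with $v^2=-2$ and $\Lambda'$ even unimodular, and $w=\frac a2v+\lambda$. The three cases there are: $a$ even; $a$ odd and $\lambda^2/2$ even; $a$ odd and $\lambda^2/2$ odd. They agree with ours since $q(w)=a^2-2\lambda^2$.

\section{Cubics with a plane and the Clifford class}

\subsection{The double plane of a cubic}
The lattice $L:=H^4(X,\ZZ)$ is unimodular, and $N^2(X)=L\cap H^{2,2}(X)$ (\cite[Theorem 18]{Vo07}). The sublattice $K=\ZZ H\oplus\ZZ P$ is primitive, with $H^2=P^2=3$ and $HP=1$. Projection from $P$ fibres the blow-up of $X$ along $P$ in quadric surfaces, whose class on $X$ is
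$$
Q\,:=\,H-P~.
$$
If the discriminant sextic $C$ is smooth, the lines in these quadrics form a $\PP^1$-bundle over the double plane $S$ branched along $C$. The Brauer class of this bundle is $\alpha_X$. We call $X$ \emph{general} if $N^2(X)=K$.

\begin{proposition}[{\cite[\S1]{Vo86}; see also \cite[\S9.7]{vG05}}]\label{voisin}
If $C$ is smooth, this family of lines induces an embedding of Hodge structures, up to a Tate twist,
$$
K^\perp\,\hookrightarrow\,h^\perp\,\subset\,H^2(S,\ZZ)~.
$$
It changes the sign of the intersection form, and its image has index two in $h^\perp$. If $X$ is general, then $C$ is smooth, $\Pic(S)=\ZZ h$, and the image is the kernel of $\alpha_X:T\to\ZZ/2\ZZ$.
\end{proposition}

\subsection{The dual inclusion}
Let $X$ be general, and identify $K^\perp\otimes\QQ$ with $V$. By \S\ref{dual} we have $L/K\cong\bL=(K^\perp)^*$. Dualizing $K^\perp\subset T$ thus gives
$$
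\bLam\,\subset\,\bL\,\subset\,V,\qquad[\,\bL:\bLam\,]=2~.
$$
In terms of the intersection form of $X$ we have $q(v)=2v^2$. If $x\in L$ has $Hx=a$ and $Px=b$, then its component in $K\otimes\QQ$ has square
$\frac18(3a^2-2ab+3b^2)=\frac12ab+\frac38(a-b)^2$. Hence
\begin{equation}\label{qX}
q(\bar x)\,=\,2x^2-(Hx)(Px)-\tfrac34(Qx)^2\qquad(x\in L)~.
\end{equation}
As $K$ is primitive and $L$ is unimodular, we can fix $e\in L$ with $He=0$ and $Pe=1$. Then $Qe=-1$.

\begin{lemma}\label{parity}
Let $x\in L$. Then $\bar x\in\bLam$ if and only if $Qx$ is even. If $Qx$ is odd, then $\alpha_X=[2\bar x]$.
\end{lemma}

\begin{proof}
If $\bar x\in\bLam$, then $q(\bar x)$ is an integer, so $Qx$ is even by \eqref{qX}. The two conditions each define a subgroup of index two of $L$, so they are equivalent.

If $Qx$ is odd, then $2\bar x$ lies in $\bLam$ but not in $2\bLam$. So $[2\bar x]:T\to\ZZ/2\ZZ$ is non-zero. It vanishes on $K^\perp=\ker\alpha_X$ because $\bar x\in(K^\perp)^*$, hence it equals $\alpha_X$.
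\end{proof}

\section{Rank three specializations and their double planes}

\subsection{The specializations}\label{spec}
A specialization of a general $X$ is a family of smooth cubics $X_t$ with a plane over a disc, with $X$ as one of its fibres, together with the family of their quasi-polarized $K3$ double planes $S_t$. Where the sextic is singular, $S_t$ is the minimal resolution of the double cover. We identify the cohomology lattices of all fibres with $L$ and $\Lambda$.

The identification $K^\perp\otimes\QQ=V$ respects the Hodge structures of the special fibres $X_0$ and $S_0$. Indeed, the $t$ with smooth sextic form a connected dense subset of the disc. On it the embedding of Proposition \ref{voisin} is constant, as it comes from a family of correspondences. So it maps $H^{3,1}(X_t)$ to $H^{2,0}(S_t)$ for these $t$, and by continuity for all $t$.

We write $N^2(X_0)\cong M_{\tau,n}$ if $N^2(X_0)$ has a basis $H,P,m$ with Gram matrix
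$$
M_{\tau,n}\,=\,\begin{pmatrix}3&1&0\\1&3&\tau\\0&\tau&2n\end{pmatrix},\qquad0\leq\tau\leq4~.
$$
(Asking only for an abstract isometry gives the same condition, see \S\ref{marking}.) If $S_0$ has Picard rank two, the \emph{vanishing Brauer class} $\av$ is the generator of the kernel of the map $\Br(S)_2\to\Br(S_0)_2$ which restricts homomorphisms from $T$ to $T(S_0)=\Pic(S_0)^\perp$.

\begin{theorem}[Galluzzi--van Geemen]\label{main}
Let a general cubic fourfold $X$ with a plane specialize to $X_0$, with $N^2(X_0)\cong M_{\tau,n}$. Then $\Pic(S_0)$ has a basis $h,k$, where $h^2=2$ and
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
\tau&0&1&2&3&4\\ \hline
hk&0&1&1&1&0\\
k^2&-2n&2-8n&2-2n&14-8n&6-2n
\end{array}
$$
The class $\av\in\Br(S)_2$ is as follows.
\begin{enumerate}
\item For $\tau=1,3$, it equals $\alpha_X$.
\item For $\tau=2$, it differs from $\alpha_X$ and corresponds to a theta characteristic on $C$, which is even for odd $n$ and odd for even $n$.
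\item For $\tau=0,4$, it corresponds to a point $p\in J(C)$ of order two. The theta characteristic $p+\alpha_X$ is even for odd $n$ and odd for even $n$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the theorem: the Picard lattice}
The Hodge classes of the special fibres in $V$ form the line $\QQ\bar m$. Since $H$, $P$ and $h$ are Hodge classes, an element of $L$ or $\Lambda$ is a Hodge class exactly when its projection is one. Thus
$$
\bL\cap\QQ\bar m\,=\,N^2(X_0)/K\,=\,\ZZ\bar m,\qquad
\Pic(S_0)/\ZZ h\,=\,\bLam\cap\QQ\bar m\,=\,\bLam\cap\ZZ\bar m~.
$$
As $Qm=-\tau$, Lemma \ref{parity} shows that the last group is generated by
$$
w\,:=\,\begin{cases}\bar m&\text{if $\tau$ is even,}\\ 2\bar m&\text{if $\tau$ is odd.}\end{cases}
$$
By \eqref{qX} we have $q(\bar m)=4n-\frac34\tau^2$, so for $\tau=0,1,2,3,4$ respectively,
\begin{equation}\label{values}
q(w)\,=\,4n,\quad16n-3,\quad4n-3,\quad16n-27,\quad4n-12~.
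\end{equation}
Lift $w$ to $k\in\Lambda$, and add a multiple of $h$ to get $hk\in\{0,1\}$. Then $h,k$ is a basis of $\Pic(S_0)$, and \eqref{qS} reads $q(w)=hk-2k^2$. So $hk$ is the parity of $q(w)$ and $k^2=\frac12(hk-q(w))$. This gives the table.

\subsection{Proof of the theorem: the class $\av$}
By \S\ref{dual}, the restriction $T^*\to T(S_0)^*$ is the quotient map $\bLam\to\bLam/\ZZ w$. Reducing modulo two gives $\av=[w]$, which is non-zero as $w$ is primitive in $\bLam$.

If $\tau$ is odd, then $\av=[2\bar m]=\alpha_X$ by Lemma \ref{parity}. This proves (1).

If $\tau$ is even, then $\av=[\bar m]$ differs from $\alpha_X=[2\bar e]$, because $\bar m\notin2\bL$. For $\tau=2$ we have $q(w)=4n-3$, which is $1$ modulo $8$ for odd $n$ and $5$ modulo $8$ for even $n$. So Proposition \ref{types} proves (2).

For $\tau=0,4$ the number $q(w)$ is even, so $\av$ is a point of order two. Moreover $\av+\alpha_X=[\bar x]$ with $x:=m+2e$. Here $Hx=0$, $Qx=-(\tau+2)$ and $x^2\equiv2n\pmod4$. Since $1+\tau/2$ is odd, \eqref{qX} gives
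$$
q(\bar x)\,=\,2x^2-3(1+\tau/2)^2\,\equiv\,4n-3\pmod8~.
$$
This is the same value as for $\tau=2$, and (3) follows in the same way.\qed

\subsection{Remark}\label{marking}
The pair $(\tau,n)$ depends only on the abstract lattice $N^2(X_0)$, so the choice of basis in \S\ref{spec} loses nothing. To see this, complete $H,P$ to a basis $H,P,m$. Adding a multiple of $P$ to $m$ makes $Hm=0$. Adding a multiple of $H-3P$ and changing the sign if necessary makes $0\leq Pm\leq4$. Then $m^2$ is even, because $H^\perp$ is an even lattice (\cite[Proposition 2.1.2]{Has00}), and the Gram matrix is some $M_{\tau,n}$.

The determinant $16n-3\tau^2$ separates all pairs except $(0,n)$ and $(4,n+3)$. For even $\tau$ one has $(aH+bP+cm)^2\equiv3(a-b)^2+2nc^2\pmod4$. So a vector with square $2$ modulo $4$ exists exactly when $n$ is odd, which separates these two pairs as well.

\end{document}
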